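\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lm}{L_3^{\rm max}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Lifetime of the Resonant Bose Gas at Positive Scattering Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the three-body decay coefficient $L_3(a,T)$ of a dilute thermal Bose gas for every positive scattering length $a$, in zero-range theory and for a trap that retains the shallow dimers. This completes the known result for negative and infinite $a$. The loss through shallow dimers is the minimum of a quadratic functional built from the three-body $S$ matrix. It lies between two explicit expressions that hold in a trap of any shape, and it reduces to the two earlier prescriptions for $a>0$ in opposite limits. We then expand $L_3$ to second order in $1/a$. The slope is the same on both sides of the resonance, while the curvature is logarithmically singular. For $a>0$ we find a negative second-order term that is absent if atoms and dimers are taken to be in chemical equilibrium. In lithium~7 it outweighs, on average, the positive equilibrium term.
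\end{abstract}

\maketitle

Bose gases with resonant interactions are now studied in the thermal regime \cite{Rem,Fletcher,Eismann} and, for short times, in the degenerate one \cite{Makotyn,Eigen}. Three-body recombination sets their lifetime. It is also the main source of information on Efimov physics \cite{BH}. Since excited Efimov trimers can be as large as the thermal wavelength, the interpretation of loss measurements calls for a theory at finite temperature \cite{Huang}.

The decay of a dilute cloud of $N$ atoms with density $n(\bm r)$ is described by
\begin{equation}\label{decay}
\dot N=-L_3\int d^3r\,n^3(\bm r).
\end{equation}
Rem {\it et al.}\ \cite{Rem} obtained $L_3$ in zero-range theory for negative or infinite scattering length $a$. In units $\hbar=m=k_B=1$ their result is
\begin{align}
L_3&=\Lm\int_0^\infty\frac{dE}{T}\,e^{-E/T}P(E),\label{Rem}\\
P&=(1-\rho)\frac{1-|s_{11}|^2}{|1+w|^2},\qquad
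\Lm=\frac{36\sqrt3\,\pi^2}{T^2}.\nonumber
\end{align}
Here $E=k^2$ is the energy of three atoms in their center-of-mass frame, $\rho=e^{-4\eta_*}$, and $w=(|k|R_0)^{-2is_0}e^{-2\eta_*}s_{11}$. The three-body parameter is $R_0$, the inelasticity parameter is $\eta_*>0$, and $s_0\approx1.00624$. The universal function $s_{11}(ka)$ is the amplitude for an Efimov wave coming from short distances to be sent back there. Equation~\eqref{Rem} has been extended to mixtures, again in the absence of weakly bound dimers \cite{PW}.

For $a>0$ there is a shallow dimer, of binding energy $E_D=1/a^2$. Its formation rate at finite $T$ was calculated in \cite{BHKP}, and for mixtures in \cite{Emmons}. This rate is a loss rate if the dimers always leave the gas. Near resonance, however, they stay trapped and are mostly broken up again. Reference~\cite{Rem} treated the limit $E_D\ll T$, where dimers and atoms are in chemical equilibrium, and concluded that $L_3$ is continuous at resonance. It left the general case open. The gap matters in practice: for the $^7$Li data taken there at $5.9\,\mu$K, $E_D$ equals $T$ at about $2000$ Bohr radii, inside the range that no model covered.

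In this Letter, we obtain $L_3$ for all $a>0$ and all $T$. The result is exact in zero-range theory to leading order in the density, for a trap depth large compared with $T$ and $E_D$. We enclose it between two explicit bounds and show how both earlier prescriptions follow from it. In the second part we go beyond continuity and determine the behavior of $L_3$ at resonance through order $1/a^2$.

We begin with the three-body input. An atom and a dimer with relative momentum $q$ have the collision energy $\epsilon=3q^2/4=E+E_D$. Four processes occur: direct recombination of three atoms to a deep molecule ($d$), atom-dimer relaxation to a deep molecule ($r$), dimer breakup or its reverse ($b$), and elastic atom-dimer scattering ($e$). Summed over partial waves, their probabilities are \cite{BHKP,Rem}
\begin{align}
P_r&=(1-\rho)\frac{|s_{12}|^2}{|1+w|^2},\qquad P_d=P-P_r,\nonumber\\
P_b&=\sum_J(2J+1)(1-|S_J|^2)-P_r,\label{probs}\\
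P_e&=\sum_J(2J+1)|1-S_J|^2.\nonumber
\end{align}
The universal amplitude $s_{12}$ connects the Efimov wave to the atom-dimer channel, and $S_J$ is the elastic atom-dimer $S$-matrix element. Both $P_d$ and $P_b$ vanish for $E<0$. We denote by $\cD$, $\cR$, and $\cB$ the integrals $\int_{-E_D}^\infty(dE/T)e^{-E/T}(\cdots)$ of $P_d$, $P_r$, and $P_b$. Counting each shallow dimer as lost gives $L_3=\Lm(\cD+\cB)$, whereas chemical equilibrium gives $L_3=\Lm(\cD+\cR)$. The first expression is about fifty times too large at resonance in $^7$Li. The second grows as $e^{E_D/T}$ at small $a$.

To treat all $a$ we follow the dimers in velocity space. For a dimer of velocity $\bm v$, the breakup and relaxation rates are, up to a common factor,
\begin{align}
\{b(v),r(v)\}&=\int_{-E_D}^\infty\frac{dE}{T}\,e^{-E/T}\{P_b,P_r\}\,K(\epsilon,v),\label{rates}\\
K(\epsilon,v)&=\Big(\frac32\Big)^{3/2}e^{-(v^2+\epsilon)/2T}\,
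\frac{\sinh(v\sqrt{3\epsilon}/T)}{v\sqrt{3\epsilon}/T}.\nonumber
\end{align}
We write $\av{\cdots}$ for the average over the dimer Maxwellian $\propto e^{-v^2/T}$, so that $\av b=\cB$ and $\av r=\cR$. Let $h(\bm v)$ be the dimer distribution divided by its value at chemical equilibrium. In a uniform dilute gas it obeys \cite{SM}
\begin{equation}\label{kinetic}
(\hat I+b+r)\,h=b,
\end{equation}
where $\hat I$ is the linear Boltzmann operator of elastic atom-dimer collisions. It is symmetric, non-negative, and zero on constants. Our main result is
\begin{align}
L_3&=\Lm\,(\cD+\cG),\label{main}\\
\cG&=\av{rh}=\min_u\big\langle u\hat Iu+b\,(1-u)^2+r\,u^2\big\rangle .\nonumber
\end{align}
For $a<0$ there is no dimer, $\cG=0$, and Eq.~\eqref{main} is Eq.~\eqref{Rem}.

One can picture $\cG$ as the conductance of a network. Each dimer velocity is a node, linked to the atomic gas by $b$, to the deep molecules by $r$, and to the other nodes by $\hat I$. The minimum in Eq.~\eqref{main} is then the Dirichlet principle for networks \cite{DS}. Cutting the links between nodes, or short-circuiting them, gives
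\begin{equation}\label{bounds}
\frac{\cB\cR}{\cB+\chi\cR}\le\Big\langle\frac{br}{b+r}\Big\rangle\le\cG\le\frac{\cB\cR}{\cB+\cR},
\end{equation}
with $\chi=\cB\av{r^2/b}/\cR^2\ge1$. These bounds do not involve the elastic cross section. They also hold in a trap of any shape, whether the mean free path of the dimers is small or large compared with the cloud \cite{SM}. The upper bound is what rate equations for thermalized dimers would give. Such equations go back to Lindemann \cite{Lindemann} and have been applied to Fermi gases \cite{CG,ZH}. Here no thermalization is assumed, and the lower bounds control the error that this assumption makes.

Equation~\eqref{bounds} shows that both earlier prescriptions overestimate the loss. At the crossover $\cB=\cR$ they overestimate $\cG$ by at least a factor of two. Each becomes exact in a limit \cite{SM}. For $T/E_D\to0$ we find $\cG/\cB\to1$: a trapped dimer ends by relaxing, and the threshold $a^4$ law \cite{BH} is recovered. For $\eta_*\to0$ at fixed $a$ and $T$ we find $\cG=\cR+O(\eta_*^2)$. Averaged over one period in $\ln R_0$, the loss coefficient then takes the closed form $4\eta_*e^{E_D/T}\Lm+O(\eta_*^2)$.

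We now turn to the vicinity of the resonance, where the small parameter is $y=1/(k_{\rm th}a)$, with $k_{\rm th}=\sqrt T$ and $y^2=E_D/T$. We need the atom-dimer probabilities for $ka\gg1$. Relaxation vanishes as $P_r=O(1/ka)$ \cite{Rem}, and
\begin{equation}\label{impulse}
P_b=\frac{256}{9}+O\Big(\frac1{ka}\Big),\qquad
P_e=O\Big(\frac{\ln ka}{(ka)^2}\Big).
\end{equation}
The leading term of $P_b$ is the impulse approximation \cite{CW}, which was applied to universal dimers by Braaten and Zhang \cite{BZ}. In \cite{SM} we obtain the error estimates by bounding multiple scattering to all orders. Any single partial wave contributes only $O(1/ka)$ to $P_b$, the same order as $P_r$. A calculation truncated in $J$ would therefore produce a spurious kink in $L_3$ at resonance.

Combining Eqs.~\eqref{main} and \eqref{impulse}, we obtain for both signs of $a$
\begin{align}
\frac{L_3}{\Lm}={}&\ell_0+\ell_1\,y+p\,y^2\ln\frac1{y^2}\nonumber\\
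&+\big[\ell_2+W_\pm(a)-\kappa\,\Theta(a)\big]y^2+o(y^2),\label{expansion}
\end{align}
where $\Theta$ is the step function and $\pm$ is the sign of $a$. The coefficients $\ell_j$ and $\kappa>0$ are log-periodic in $T$, and $W_\pm$ are log-periodic in $|a|$. Their expressions are given in \cite{SM}. The slope $\ell_1$ is the same on both sides. Thus the continuation of Eq.~\eqref{Rem} to large positive $a$, used in \cite{Rem}, is correct through first order. A second derivative does not exist at resonance, because
\begin{equation}\label{p}
p=-2C^2s_0^2\,(1-\rho)^2\,\frac{\sigma(1+\rho\sigma)}{(1-\rho\sigma)^3}\neq0 .
\end{equation}
Here $\sigma=e^{-2\pi s_0}$, and $C\approx2.11267$ is the constant that gives the shift of an Efimov trimer near unitarity \cite{CastinWerner}. The singularity is weak, $p\approx-0.016(1-\rho)^2$. It comes from collision energies between $1/a^2$ and $T$, and differs from the logarithm of the Efimov function at the three-atom threshold \cite{Wang}.

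The term $-\kappa y^2$ is due to the depletion of the dimers below chemical equilibrium. To see its size, we drop all terms proportional to $e^{-\pi s_0}\approx0.04$, which include the linear and logarithmic ones. For $a>0$ this leaves
\begin{equation}\label{approx}
L_3\approx\Lm(1-\rho)\Big\{1+\big[W-2.04\,(1-\rho)\big]\frac{E_D}{T}\Big\}.
\end{equation}
The positive term $W=\int_{-E_D}^0P\,dE/[(1-\rho)E_D]$ describes relaxation below the breakup threshold. Its mean over one Efimov period is at most 1. Chemical equilibrium keeps only $W$, and so predicts a positive second-order correction. Equation~\eqref{approx} shows that the mean correction is negative whenever $\eta_*\gtrsim0.17$. This includes $^7$Li, for which $\eta_*=0.21$ \cite{Rem} and $2.04(1-\rho)=1.16$. In this regime $\chi\approx1.02$, and in any trap the number $2.04$ is replaced by one between $2.00$ and $2.04$.

Our treatment rests on the Boltzmann equation for the dimers. It requires a small phase-space density, $na^3\ll1$, and a dimer collision rate much smaller than $E_D$. Near resonance the last condition reads $na^2\ll k_{\rm th}$, so in Eq.~\eqref{expansion} the limit $n\to0$ is taken first. At intermediate $a$ the formula needs the universal amplitudes as numerical input, as Eq.~\eqref{Rem} does. Those entering $b$ and $r$ were computed for $ka\lesssim10$ and $J\le6$ in \cite{BHKP,BH}. We have not carried out this numerical evaluation, and we make no comparison with data.

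In summary, Eq.~\eqref{main} gives the three-body loss coefficient of a dilute Bose gas on the whole scattering-length axis, and Eq.~\eqref{bounds} brackets it in any trap. At resonance $L_3$ has a well-defined slope and a singular curvature, and chemical equilibrium fails at order $E_D/T$. The function $h$ also fixes the energy carried away by each loss event. It could therefore be used to correct lifetime measurements for heating in the region $E_D\sim T$.

\clearpage
\onecolumngrid
\begin{center}
{\large\bf Supplemental Material: Lifetime of the Resonant Bose Gas at Positive Scattering Length}
\end{center}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}

\section{Kinetic equation for the shallow dimers}\label{sec1}

We let $n\to0$ at fixed $a$, $T$, $R_0$, and $\eta_*$. Atoms collide at a rate $\propto n$ and are lost at a rate $\propto n^2$, so their distribution is Maxwellian up to relative corrections $O(n)$. Dimers are created at a rate $\propto n^3$ per unit volume and live for a time $\propto1/n$. Their density is thus $O(n^2)$, and they collide only with atoms at leading order. Their distribution need not be thermal, because elastic collisions, breakup, and relaxation all have rates of order $n$. We write it as $h(\bm v)f_D^{\rm eq}(\bm v)$, where $f_D^{\rm eq}\propto e^{-v^2/T}$ has the equilibrium density
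\begin{equation}
n_D^{\rm eq}=2\sqrt2\,n^2(2\pi/T)^{3/2}e^{E_D/T}.
\end{equation}

An atom-dimer process with summed probability $P_x$ has the cross section $\pi P_x/q^2$. At relative velocity $v_r$ we have $q=2v_r/3$ and $\epsilon=v_r^2/3$. The rate of this process for a dimer of velocity $\bm v$ is therefore
\begin{equation}\label{gamma}
\gamma_x(v)=n\int\frac{d^3v_r}{(2\pi T)^{3/2}}\,e^{-(\bm v-\bm v_r)^2/2T}\,\frac{9\pi P_x}{4v_r}
=\frac{27\pi^2n}{2(3\pi T)^{3/2}}\int_0^\infty d\epsilon\,e^{-\epsilon/T}P_x\,K(\epsilon,v).
\end{equation}
Multiplying $\gamma_b$ and $\gamma_r$ by $3n_D^{\rm eq}/(n^3\Lm)$ gives the functions $b$ and $r$ of Eq.~\eqref{rates}. The product of $K$ and the normalized dimer Maxwellian is the distribution of $\bm V+\bm v_r/3$, where $\bm V$ is the thermal center-of-mass velocity of three atoms and $\bm v_r$ is isotropic with modulus $\sqrt{3\epsilon}$. Hence $\av K=1$.

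Next we need the rate at which dimers are formed. For $J\ge1$ the three-body $S$ matrix is symmetric by time reversal. For $J=0$ it equals $s_{ij}+s_{i1}\mathcal A\,s_{1j}/(1-\mathcal A s_{11})$, where $\mathcal A=-(|k|R_0)^{-2is_0}e^{-2\eta_*}$ and the universal matrix $s_{ij}$ is symmetric \cite{BHKP}. It is thus symmetric too, although not unitary. Formation and breakup then have equal probabilities. Three thermal atoms have the same Boltzmann weight as an equilibrium atom-dimer pair of the same total energy. Dimers of velocity $\bm v$ are therefore formed at the rate $f_D^{\rm eq}(\bm v)\gamma_b(v)$.

Let $\Omega(\bm v,\bm v')$ be the elastic transition rate, in the same units as $b$ and $r$. Detailed balance holds for elastic collisions, so their contribution to the kinetic equation is $-\hat Ih$, with
\begin{equation}\label{I}
(\hat Ih)(\bm v)=\int d^3v'\,\Omega(\bm v,\bm v')[h(\bm v)-h(\bm v')],\qquad
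\av{u\hat Iu}=\frac12\Big\langle\int d^3v'\,\Omega\,[u(\bm v)-u(\bm v')]^2\Big\rangle .
\end{equation}
In particular,
\begin{equation}\label{Ibound}
0\le\av{u\hat Iu}\le2\sup|u|^2\int_{-E_D}^\infty\frac{dE}{T}e^{-E/T}P_e .
\end{equation}
The total collision term is proportional to $b(1-h)-rh-\hat Ih$. After an initial transient of duration $\propto 1/n$, the time derivative of the dimer distribution is smaller than the collision rates by a factor $O(n)$. This gives Eq.~\eqref{kinetic}.

Atoms leave the gas only when a deep molecule is formed, three at a time. Direct recombination removes $\Lm\cD n^3$ atoms per unit time and volume \cite{Rem,BHKP}. Relaxation removes $3n_D^{\rm eq}\av{\gamma_rh}=\Lm\av{rh}n^3$. Their sum is the first line of Eq.~\eqref{main}.

\section{Bounds on $L_3$}\label{sec2}

We treat the uniform and trapped gases together. In a potential $U(\bm r)$ a dimer has the potential energy $2U$. Equation~\eqref{kinetic} becomes
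\begin{equation}\label{trap}
(\hat\Lambda+\hat A)h=b,\qquad \hat A=\hat I+b+r,\qquad
\hat\Lambda=\frac{3n_D^{\rm eq}}{n^3\Lm}\big(\bm v\cdot\nabla_{\bm r}-\nabla U\cdot\nabla_{\bm v}\big).
\end{equation}
We include in $\av{\cdots}$ a spatial average with weight $n^3(\bm r)$. The coefficient in Eq.~\eqref{decay} is then still $\Lm(\cD+\cG)$ with $\cG=\av{rh}$. Since $f_D^{\rm eq}$ depends only on the energy of the dimer, Liouville's theorem gives $\av{\hat\Lambda h}=\av{h\hat\Lambda h}=0$.

Define
\begin{equation}
\cE[u]=\av{u\hat Iu+b(1-u)^2+ru^2}=\av{u\hat Au}-2\av{bu}+\cB .
\end{equation}
Averaging Eq.~\eqref{trap} gives $\av{(b+r)h}=\cB$. Multiplying it by $h$ before averaging gives $\av{h\hat Ah}=\av{bh}$. It follows that
\begin{equation}\label{identities}
\cG=\cB-\av{bh}=\cE[h],\qquad
\cE[u]-\cE[h]=\av{(u-h)\hat A(u-h)}-2\av{u\hat\Lambda h}.
\end{equation}
In a uniform gas $\hat\Lambda=0$. As $\hat A$ is positive, $h$ is the unique minimizer of $\cE$, which proves the second line of Eq.~\eqref{main}.

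In a trap, the last term of Eq.~\eqref{identities} still vanishes for constant $u$. The choice $u=\cB/(\cB+\cR)$ gives the upper bound in Eq.~\eqref{bounds}. For the lower bounds, we drop $\av{h\hat Ih}\ge0$ from $\cE[h]$ and use $b(1-h)^2+rh^2\ge br/(b+r)$ at each point. Jensen's inequality with the weight $r/\cR$ then gives
\begin{equation}
\cG\ge\Big\langle\frac{r}{1+r/b}\Big\rangle\ge\frac{\cR}{1+\av{r^2/b}/\cR}=\frac{\cB\cR}{\cB+\chi\cR}.
\end{equation}
The number $\chi$ is finite, because $r$ is bounded and $b(v)\ge b(0)e^{-v^2/2T}$. It is at least 1 by the Cauchy-Schwarz inequality. Finally, $\cE[h]$ in a trap is a spatial average of uniform-gas functionals. The trapped value of $\cG$ therefore lies between the uniform value and $\cB\cR/(\cB+\cR)$.

\section{Low temperature and weak losses}\label{sec3}

Equation~\eqref{bounds} implies
\begin{equation}\label{twolimits}
0\le1-\frac{\cG}{\cB}\le\frac1{\cB}\Big\langle b\,\frac{b}{b+r}\Big\rangle,\qquad
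0\le\cR-\cG\le\av{r^2/b}.
\end{equation}
We use two known properties of the $J=0$ amplitudes \cite{BH,BHKP}: $|s_{11}|<1$ for $q>0$, and $1-|s_{11}|^2\propto q$ for $q\to0$.

The first bound is the mean of $\gamma_b/(\gamma_b+\gamma_r)$ over the newly formed dimers. For $T\to0$ at fixed $a$, these have the speed $\sqrt{E_D/3}+O(\sqrt T)$. Breakup requires $v_r\ge\sqrt{3E_D}$, and hence an atom of speed at least $2\sqrt{E_D/3}+O(\sqrt T)$. So $\gamma_b$ vanishes exponentially. Relaxation can occur on an atom at rest, at $\epsilon=E_D/9$, where $|s_{12}|^2=1-|s_{11}|^2>0$. So $\gamma_r$ has a nonzero limit, and $\cG/\cB\to1$.

For $\eta_*\to0$ we have $P_r\le P\le4(1-\rho)/(1-|s_{11}|^2)=O(\eta_*)(1+1/qa)$. By Eq.~\eqref{gamma}, $r=O(\eta_*)$ uniformly in $v$. The waves $J\ge1$ give a lower bound on $b$ that does not depend on $\eta_*$. Hence $\cR-\cG=O(\eta_*^2)$. We now use the Poisson kernel,
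\begin{equation}\label{Poisson}
P=\Pi\,\Big[1+2\,{\rm Re}\sum_{j\ge1}(-w)^j\Big],\qquad
\Pi=(1-\rho)\frac{1-|s_{11}|^2}{1-\rho|s_{11}|^2}\le1-\rho .
\end{equation}
Averaging over one period in $\ln R_0$ leaves $\Pi=4\eta_*+O(\eta_*^2)(1+1/qa)$. Integration over $E>-E_D$ gives the weak-loss formula of the main text. The inequality in Eq.~\eqref{Poisson} also shows that the mean of $W$ is at most 1.

\section{Large $ka$ expansion of $s_{11}(ka)$}\label{sec4}

We take from \cite{Rem} the following results for $|ka|\gg1$, the last one being for $a>0$:
\begin{equation}\label{known}
|s_{11}(\infty)|^2=\sigma,\qquad
s_{11}\simeq s_{11}(\infty)\Big(1-\frac{Cs_0}{ka}\Big),\qquad
|s_{12}|^2\simeq\frac{2Cs_0(1+\sigma)}{ka}.
\end{equation}
We need one more order in $s_{11}$. As in \cite{Rem}, we rotate the spectator momentum to $-it$ in the $J=0$ Skorniakov--Ter-Martirosian (STM) equation. With the substitution $t=(2k/\sqrt3)\sinh x$ \cite{GME}, it becomes an equation for an odd function $\psi$,
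\begin{equation}\label{conv}
\psi-Y*\psi=\frac{z\,\psi}{\cosh x},\qquad z=\frac{i}{ka},\qquad
\tilde Y(s)=\frac{8\sinh(\pi s/6)}{\sqrt3\,s\cosh(\pi s/2)},
\end{equation}
where $\tilde Y$ is the Fourier transform of the kernel $Y$. Up to a factor independent of $z$, $s_{11}$ is the ratio of the amplitudes of $e^{\pm is_0x}$ in $\psi$ at $x\to\infty$.

The only real zeros of $1-\tilde Y$ are the simple zeros $\pm s_0$, and $\tilde Y$ decays exponentially. The operator on the left of Eq.~\eqref{conv} thus has a real, even Green's function $\delta(x)+G(x)$ with $G$ bounded. Since $\int dx/\cosh x=\pi$, iteration starting from $\sin s_0x$ converges uniformly in $x$ for $|z|(1+\pi\sup|G|)<1$. The two amplitudes are therefore analytic at $z=0$. For real $z$ the solution is real and they have equal moduli. Hence $\ln[s_{11}/s_{11}(\infty)]$ is $i$ times a power series in $z$ with real coefficients, and
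\begin{equation}\label{s11}
s_{11}=s_{11}(\infty)\exp\Big[-\frac{Cs_0}{ka}+\frac{ic_2}{(ka)^2}+O\big((ka)^{-3}\big)\Big],\qquad c_2\ \text{real}.
\end{equation}
The second-order term is a pure phase, in agreement with the relation $s_{11}(-ka)s_{11}^*(ka)=\sigma$ of \cite{Rem}.

\section{Large $ka$ asymptotes of $P_b$ and $P_e$}\label{sec5}

The elastic atom-dimer amplitude is $f(\bm q',\bm q)=-8M(\bm q',\bm q)/3a$, where $M$ solves the full STM equation \cite{BHKP}
\begin{equation}\label{STM}
M(\bm p,\bm q)=Z(\bm p,\bm q)+\int\frac{d^3l}{(2\pi)^3}Z(\bm p,\bm l)\,\tau(l)\,M(\bm l,\bm q),
\end{equation}
\begin{equation}
Z(\bm p,\bm l)=\frac{2}{E+i0-p^2-l^2-\bm p\cdot\bm l},\qquad
\tau(l)=\frac{4\pi}{1/a-\sqrt{3l^2/4-E-i0}} .
\end{equation}
On shell, $Z(\bm l,\bm q)=-2/[(\bm l+\bm q/2)^2+a^{-2}]$. The optical theorem and the definition of $P_e$ give
\begin{equation}\label{optical}
P_b+P_r+P_e=4q\,{\rm Im}f(\bm q,\bm q),\qquad P_e=\frac{q^2}{\pi}\int d\hat{\bm q}'\,|f(\bm q',\bm q)|^2 .
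\end{equation}
In operator notation, let $g_{\bm q}=Z\tau Z(\cdot,\bm q)$ and $M'=M-Z$. Then $M'=g_{\bm q}+Z\tau M'$, and
\begin{equation}\label{split}
M(\bm q',\bm q)=Z(\bm q',\bm q)+g_{\bm q}(\bm q')+Z\tau g_{\bm q}+g_{\bm q'}\tau M' .
\end{equation}
We show that all terms but the second are $O(q^{-2})$, uniformly in the angle and in large $qa$. This is clear for the first, since $|\bm q'+\bm q/2|\ge q/2$.

To bound the others we deform the radial integration contour \cite{HS}. Let $l_1=3q/5$ and $qa>6$, so that $q/2<l_1$ and $2l_1^2<E$. Let $\Gamma$ run from $0$ to $l_1$ and then vertically to $l_1-i\infty$. Write $Q=l^2+l'^2+c\,ll'$, with $c$ the cosine of the angle between $\bm l$ and $\bm l'$.

The real axis can be deformed into $\Gamma$ by rotating its part beyond $l_1$ clockwise. Indeed, the poles of $Z(\bm l,\bm q)$ have ${\rm Re}\,l\le q/2$, and $\tau$ is regular in the fourth quadrant. Moreover, ${\rm Im}\,Q<0$ for $l$ and $l'$ on the rotated contour, unless both are real.

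Next consider the half-strip $0\le{\rm Re}\,l\le l_1$, ${\rm Im}\,l\le0$, and put $l=\alpha-i\beta$ and $l'=\alpha'-i\beta'$ in it. If $c\le0$ or $\alpha\alpha'=0$, then ${\rm Re}\,Q\le2l_1^2<E$. Otherwise ${\rm Im}\,Q=-\beta(2\alpha+c\alpha')-\beta'(2\alpha'+c\alpha)$ is negative unless $\beta=\beta'=0$. So $Z(\bm l,\bm l')$ is regular on the half-strip except when both arguments are real. The functions $g_{\bm q}$ and $M'$, written as integrals over $\Gamma$, are therefore analytic there. In the equation for $M'$, and in the last term of Eq.~\eqref{split}, we may thus move $\Gamma$ to the imaginary axis $l=-it$.

On $\Gamma$ we have $\tau(l')=O(1/(q+|l'|))$, and $Z(-it\hat{\bm l},\bm l')=O(1/(q^2+t^2+|l'|^2))$. The singularity $|\bm l'+\bm q/2|^{-2}$ of $Z(\bm l',\bm q)$ is integrable. Hence, uniformly in $a$,
\begin{equation}\label{gbound}
g_{\bm q}(-it\hat{\bm l})=O\Big(\frac{\ln(2+t/q)}{q^2+t^2}\Big).
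\end{equation}
On the imaginary axis $|\tau|\le8\pi/(\sqrt3\,t)$. In the partial wave $J$, the kernel of $|\tau|^{1/2}Z|\tau|^{1/2}$ on $L^2(dt)$ is then bounded in modulus by
\begin{equation}
\frac{8}{\sqrt3\,\pi\sqrt{tt'}}\;Q_J\Big(\frac{E+t^2+t'^2}{tt'}\Big),
\end{equation}
where $Q_J$ is the Legendre function of the second kind. For arguments above 1 it is positive and decreases with both its argument and $J$. For all $J\ge1$, Schur's test with the function $t^{-1/2}$ bounds the norm by
\begin{equation}
\frac{8}{\sqrt3\,\pi}\int_0^\infty\frac{dt}{t}\,Q_1\Big(t+\frac1t\Big)=\frac{16}{\sqrt3\,\pi}-\frac83<0.28 .
\end{equation}
The multiple-scattering series for $M'$ therefore converges geometrically for $J\geq1$. By Eq.~\eqref{gbound}, $|\tau|^{1/2}g_{\bm q}$ has a bounded $L^2(d^3t)$ norm. The waves $J\ge1$ together contribute $O(q^{-2})$ to $g_{\bm q'}\tau M'$.

For $J=0$, the function $\psi=tM'\cosh x/(\cosh x-z)$ obeys Eq.~\eqref{conv} with the added source $t\,g_{\bm q}$, averaged over angles. This source is bounded and integrable in $x$, so the iteration of Sec.~\ref{sec4} gives a bounded solution. To meet the three-body boundary condition we add a multiple of the homogeneous solution. Its coefficient is bounded because $|1+w|\ge1-|s_{11}|$, and $|s_{11}|$ is close to $e^{-\pi s_0}$. This sector also contributes $O(q^{-2})$.

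In the third term of Eq.~\eqref{split} we need $g_{\bm q}(\bm l)$ on $\Gamma$, and only real $l\le l_1$ requires care. There $Z(\bm l,\bm l')$ has a simple pole on a sphere in $\bm l'$, of radius bounded away from zero. Put $\bm\delta=\bm l'+\bm q/2$. Integrating $1/(\delta^2+a^{-2})$ along directions tangent to the sphere gives a logarithm, and the remaining integral across the pole is at most logarithmic too. So, uniformly in $a$, $g_{\bm q}(\bm l)$ has at most logarithmic singularities on smooth surfaces. It is then bounded in $L^4$ on the ball $l\le l_1$, while $Z(\bm q',\bm l)$ is bounded in $L^{4/3}$. By H\"older's inequality, the third term is $O(q^{-2})$.

We are left with the second term. In terms of the normalized dimer wavefunction $\phi(\bm p)=\sqrt{8\pi/a}/(p^2+a^{-2})$,
\begin{equation}\label{single}
f(\bm q',\bm q)=-\frac{4}{3\pi}\int_{l<l_1}\frac{d^3l}{(2\pi)^3}\,\phi(\bm l+\bm q'/2)\,\tau(l)\,\phi(\bm l+\bm q/2)+O\Big(\frac1{q^2a}\Big).
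\end{equation}
The vertical part of $\Gamma$ is included in the error. On the ball $\tau$ is smooth, and $\tau(q/2)=-(16\pi i/3q)[1+O(1/qa)]$. For $\bm q'=\bm q$ we expand $\tau$ about $\bm l=-\bm q/2$, where the linear term drops out by parity. This gives
\begin{equation}
f(\bm q,\bm q)=\frac{64\,i}{9q}+O\Big(\frac1{q^2a}\Big).
\end{equation}
At any angle, the integral in Eq.~\eqref{single} is bounded by $O(1/q)$ times the dimer form factor $(4/\Delta a)\arctan(\Delta a/4)$, where $\Delta=|\bm q'-\bm q|$. Integrating its square over angles gives $P_e=O(\ln(qa)/(qa)^2)$. Equation~\eqref{optical} and $P_r=O(1/ka)$ then give Eq.~\eqref{impulse}. The same bound shows that the projection of $f$ on a fixed $J$ is $O(1/q^2a)$.

\section{Expansion of $L_3$ near resonance}\label{sec6}

We write $L_3/\Lm=(\cD+\cR)-(\cR-\cG)$ and expand the two parts in turn. The first is the thermal integral of $P$, starting from $E=-E_D$ for $a>0$ and from $E=0$ for $a<0$.

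For $E>0$, $P$ is a function of $\zeta=1/ka$ and is $2\pi$-periodic in $\theta=s_0\ln(ER_0^2)$. By Eq.~\eqref{s11}, for either sign of $a$ and uniformly in $\theta$,
\begin{equation}
P=F_0(\theta)+\zeta F_1(\theta)+\zeta^2F_2(\theta)+O(\zeta^3),\qquad F_2=\sum_jF_{2,j}\,e^{ij\theta}.
\end{equation}
The $F_n$ follow by inserting Eq.~\eqref{s11} into Eq.~\eqref{Poisson}. Let $w_T$ be the value of $w$ at $a=\infty$ and $E=T$, and let $\Pi_0=(1-\rho)(1-\sigma)/(1-\rho\sigma)$. Integrating the first two terms over all $E>0$ gives
\begin{align}
\ell_0&=\Pi_0\Big[1+2\,{\rm Re}\sum_{j\ge1}(-w_T)^j\,\Gamma(1-ijs_0)\Big],\\
\ell_1&=Cs_0\,\Pi_0\Big[\mu\sqrt\pi+2\,{\rm Re}\sum_{j\ge1}(\mu-j)(-w_T)^j\,\Gamma(\tfrac12-ijs_0)\Big],\qquad
\mu=\frac{2\sigma(1-\rho)}{(1-\sigma)(1-\rho\sigma)} .
\end{align}
The first is the unitary result of \cite{Rem}. The mean $F_{2,0}$ is the coefficient of $\zeta^2$ in $\Pi$. Since $|s_{11}|^2=\sigma\exp[-2Cs_0\zeta+O(\zeta^3)]$, it does not involve $c_2$, and we find $F_{2,0}=p$, Eq.~\eqref{p}.

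The term $\zeta^2F_2$ is not integrable at $E=0$, so we keep it only for $|\zeta|<1$. With $\theta_T=s_0\ln(TR_0^2)$, $\theta_a=s_0\ln(R_0^2/a^2)$, and Euler's constant $\gamma_E$, its contribution is
\begin{equation}
y^2\!\int_{y^2}^\infty\!\frac{dt}{t}\,e^{-t}F_2(\theta_T+s_0\ln t)
=y^2\Big\{p\ln\frac1{y^2}-p\gamma_E+\sum_{j\ne0}F_{2,j}\Big[e^{ij\theta_T}\Gamma(ijs_0)-\frac{e^{ij\theta_a}}{ijs_0}\Big]\Big\}+O(y^4).
\end{equation}
The remainder $X=P-F_0-\zeta F_1-\zeta^2F_2\Theta(1-|\zeta|)$ depends on $x=Ea^2$, on $\theta_a$, and on the sign of $a$. It is $O(x^{-3/2})$ for $x>1$. It is $O(x^{-1/2})$ for $x<1$, because $0\le P\le1$. Its contribution is thus $y^2\int_0^\infty X\,dx+O(|y|^3)$. For $a>0$, the negative energies add $y^2\int_{-1}^0P\,dx+O(y^4)$. Collecting terms, we obtain Eq.~\eqref{expansion} without $\kappa$, where
\begin{equation}
\ell_2=-p\gamma_E+\sum_{j\ne0}F_{2,j}e^{ij\theta_T}\Gamma(ijs_0),\qquad
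W_\pm=\int_0^\infty X\,dx-\sum_{j\ne0}F_{2,j}\frac{e^{ij\theta_a}}{ijs_0}+\Theta(a)\int_{-1}^0P\,dx .
\end{equation}

We now turn to $\cR-\cG$ for $a>0$ in a uniform gas. Let $\xi=v/\sqrt{2T}$, and let ${\rm Daw}\,\xi=e^{-\xi^2}\int_0^\xi e^{t^2}dt$ be Dawson's function. Two Gaussian integrations give
\begin{equation}\label{Kint}
\int_0^\infty dt\,e^{-t}K(tT,v)=\sqrt{\frac{3\pi}{8}}\,\frac{{\rm erf}\,\xi}{\xi},\qquad
\int_0^\infty\frac{dt}{\sqrt t}\,e^{-t}K(tT,v)=\frac{3\sqrt\pi}{2}\,\frac{{\rm Daw}\,\xi}{\xi}.
\end{equation}
By Eqs.~\eqref{impulse} and \eqref{known}, $b\to b_\infty$ and $r/y\to r_1$ for $y\to0$, with
\begin{equation}
b_\infty=\frac{256}{9}\sqrt{\frac{3\pi}{8}}\,\frac{{\rm erf}\,\xi}{\xi},\qquad
r_1=2Cs_0\coth(\pi s_0)\int_0^\infty\frac{dt}{\sqrt t}\,e^{-t}F_0(\theta_T+s_0\ln t)\,K(tT,v).
\end{equation}
These limits are dominated. Indeed, $P_r\le1$ and Eq.~\eqref{known} give $P_r=O(1/a\sqrt\epsilon)$ at all $\epsilon$, so that $r/y=O({\rm Daw}\,\xi/\xi)$. Also $b$ exceeds a fixed fraction of $b_\infty$ for small $y$, because the energies $\epsilon>T$ carry a share of $b_\infty$ that increases with $v$. The second bound in Eq.~\eqref{twolimits} therefore gives $\limsup(\cR-\cG)/y^2\le\av{r_1^2/b_\infty}$.

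For the reverse inequality, we set $u=1-\varphi$ in Eq.~\eqref{main} and obtain, for any $\varphi$,
\begin{equation}
\cR-\cG\ge2\av{r\varphi}-\av{(b+r)\varphi^2}-\av{\varphi\hat I\varphi}.
\end{equation}
We choose $\varphi=y\,r_1/b_\infty$, which is $O(y)$ uniformly in $v$. The probability $P_e$ is bounded and tends to zero by Eq.~\eqref{impulse}. Equation~\eqref{Ibound} then shows that the last term is $o(y^2)$. The other two add up to $y^2\av{r_1^2/b_\infty}+o(y^2)$. Hence
\begin{equation}
\cR-\cG=\kappa\,y^2+o(y^2),\qquad \kappa=\av{r_1^2/b_\infty},
\end{equation}
which completes the derivation of Eq.~\eqref{expansion}.

Finally we drop the terms proportional to $e^{-\pi s_0}$. Reference~\cite{Rem} found $|s_{11}|\ge e^{-\pi s_0}$ for $a<0$. The relation $s_{11}(-ka)s_{11}^*(ka)=\sigma$ then gives $|s_{11}|\le e^{-\pi s_0}$ for $a>0$ at all $E>0$. We may thus set $P\approx1-\rho$ for $E>0$, and $\cD+\cR\approx(1-\rho)(1+Wy^2)$. Equation~\eqref{Kint} gives $r_1\approx3\sqrt\pi\,Cs_0(1-\rho)\,{\rm Daw}\,\xi/\xi$, so that
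\begin{equation}
\kappa\approx\frac{9\pi}{64}\,C^2s_0^2\,\chi_\infty(1-\rho)^2,\qquad
\chi_\infty=\frac{24\sqrt3}{\pi}\int_0^\infty d\xi\;\xi\,e^{-2\xi^2}\,\frac{({\rm Daw}\,\xi)^2}{{\rm erf}\,\xi}.
\end{equation}
The integrand is smooth and even, and vanishes at $\xi=0$. It takes the values $0.1050$, $0.0465$, $0.0032$, and $0.0001$ at $\xi=1/2$, $1$, $3/2$, and $2$, and the trapezoidal rule gives $\chi_\infty\approx1.02$. With $9\pi C^2s_0^2/64\approx1.997$ we obtain $\kappa\approx2.04(1-\rho)^2$, which is Eq.~\eqref{approx}. In a trap, Sec.~\ref{sec2} places $\cR-\cG$ between $\cR^2/(\cB+\cR)\approx2.00(1-\rho)^2y^2$ and the uniform value.

\end{document}
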